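\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\bl}{\mathbf l}
\newcommand{\br}{\mathbf r}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}{\Large\bf
Finitely dependent determinantal processes\\ and block factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
Let $f:\T^d\to[0,1]$ be a trigonometric polynomial and let $\PP^f$ be the stationary determinantal process on $\Z^d$ with symbol $f$. This process is finitely dependent. Lyons and Steif asked in 2003 whether, for $d=1$ and $f$ of degree $m$, it is an $(m+1)$-block factor of an i.i.d.\ process. Broman proved this for $m=1$. We show that the answer is negative for every $m\ge2$, even if blocks of arbitrary length are allowed. An example is $f(\theta)=(3\cos\theta-1)^2/16$. More generally, if $f$ is not constant and $\PP^f$ is a block factor, then any two zeros of $f$ differ by a rational multiple of $\pi$, and the same holds for $1-f$. In the opposite direction, we prove that $\PP^f$ is a block factor whenever $d=1$ and $0<f<1$, although the length of the block cannot be bounded in terms of $m$. One of our tools is the realization of $\PP^f$ as the particle density of a quasi-free state, in a Fock space over two copies of $\Z$. Finally, we show that $\PP^f$ is never a block factor if the frequencies of $f$ span a space of dimension at least three.
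}

\section{Preliminaries and introduction}

This paper answers a question of Lyons and Steif on generating determinantal processes from independent random variables by a rule of finite range. We begin with the notions that enter the question.

\subsection{Block factors and finitely dependent processes}

A process $(X_x)_{x\in\Z^d}$ is called a {\it block factor\/} if it has the same law as
$$\big(F((U_{x+y})_{y\in Q})\big)_{x\in\Z^d},$$
where $Q\subset\Z^d$ is finite, $F$ is measurable, and the $U_x$ are i.i.d.\ with values in an arbitrary probability space $(\Xi,\nu)$. If $d=1$ and $Q$ consists of $k$ consecutive integers, one speaks of a {\it $k$-block factor}. A process is {\it $m$-dependent\/} if its restrictions to any two sets at distance greater than $m$ are independent. Every $(m+1)$-block factor is stationary and $m$-dependent.

The converse is false. Aaronson, Gilat, Keane and de Valk \cite{AGKV} found 1-dependent processes that are not 2-block factors. Burton, Goulet and Meester \cite{BGM} found one that is not a block factor at all. The finitely dependent colorings of Holroyd and Liggett \cite{HL} are further examples. On the other hand, many 1-dependent processes arising in combinatorics are 2-block factors \cite{BDF}. Spinka \cite{Spinka} proved that every stationary finitely dependent process on $\Z^d$ with finitely many values is a finitary factor of an i.i.d.\ process, so a rule of random finite range always exists.

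\subsection{Stationary determinantal processes}

Let $\T:=\R/2\pi\Z$ and let $f:\T^d\to[0,1]$ be measurable, with Fourier coefficients $\hat f(x)$. Set $K(x,y):=\hat f(x-y)$. The {\it determinantal process with symbol $f$} is the probability measure $\PP^f$ on $\{0,1\}^{\Z^d}$ such that, for each finite $S\subset\Z^d$,
\begin{equation}\label{det}
\PP^f(X_x=1\text{ for all }x\in S)=\det K_S,\qquad K_S:=[K(x,y)]_{x,y\in S}.
\end{equation}
Exchanging zeros and ones transforms $\PP^f$ into $\PP^{1-f}$. By multilinearity, \eqref{det} gives, for any numbers $b_x$,
\begin{equation}\label{detb}
\E\prod_{x\in S}(X_x+b_x)=\det\big(K_S+\operatorname{diag}(b_x)\big).
\end{equation}

Lyons and Steif \cite{LS} proved that these processes are Bernoulli shifts. If $d=1$ and $f$ is a trigonometric polynomial of degree $m$, then $\PP^f$ is $m$-dependent. They posed the following question \cite[Section~9]{LS}, see also the survey \cite{Lyons}.

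\begin{quote}
{\it If $f:\T\to[0,1]$ is a trigonometric polynomial of degree $m$, is $\PP^f$ an $(m+1)$-block factor?}
\end{quote}

Broman \cite{Broman} showed that this is so for $m=1$. To our knowledge, the question has remained open for $m\ge2$, as has the weaker question of whether $\PP^f$ is a block factor at all.

\subsection{An outline of the results}

Let $f:\T^d\to[0,1]$ be a non-constant trigonometric polynomial. We prove the following.

\begin{itemize}
\item Let $d=1$. If $f$ or $1-f$ has two zeros whose difference is not a rational multiple of $\pi$, then $\PP^f$ is not a block factor (Theorems~\ref{example} and \ref{zeros}). Such symbols exist in each degree $m\ge2$.

\item Let $d=1$ and $0<f<1$ everywhere. Then $\PP^f$ is a block factor (Theorem~\ref{positive}). Already in degree 2, the shortest possible block can be arbitrarily long (Corollary~\ref{unbounded}).

\item If the support of $\hat f$ spans a space of dimension at least three, then $\PP^f$ is not a block factor (Theorem~\ref{three}). This holds however close $f$ is to a constant.
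\end{itemize}

Together with Broman's theorem, this answers the question of Lyons and Steif for every $m$. It is not a complete classification of the symbols that give block factors. We do not treat one-dimensional symbols that attain the value 0 or 1 but satisfy the rationality condition, nor symbols whose frequencies span a plane.

Our construction of the one-dimensional transfer matrices uses a representation from Lytvynov's paper \cite{Ly17} on the anyon commutation relations. There a quasi-free state is realized in a Fock space over two copies of the underlying space, by means of operators $K_1$, $K_2$ with $K_2^*K_2=\mathbf 1+\eta K_1^*K_1$. The particle density is then rewritten in a recursive form, from which one decides whether a classical random object lies behind it. We need the fermionic case $\eta=-1$. In this case the representation goes back to Araki and Wyss \cite{AW}, and the particle density is determinantal \cite{Ly02}.

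As noted in \cite{Ly17}, the state depends only on $K_1^*K_1$. In Section~\ref{sec2}, we use this freedom to choose $K_1$ and $K_2$ of finite range. This exhibits $\PP^f$ as an $(m+1)$-block factor in a noncommutative sense and gives it finite-dimensional transfer matrices. A classical block factor also has transfer operators, and these preserve positivity. In Section~\ref{sec3}, we show that the two structures can have incompatible spectra. In Section~\ref{sec4}, we convert the first structure into the second when $0<f<1$. Section~\ref{sec5} uses the transfer operators of a block factor together with the sign of a long cycle in \eqref{det}.

Several ingredients have precedents. Operator representations of $m$-dependent processes were studied by de Valk \cite{deValk}. Irrational rotations are a classical obstruction to realizing a sequence by finite nonnegative matrices \cite{FR,Berstel}. The markers in Section~\ref{sec4} come from the color reduction of Cole and Vishkin \cite{CV}, as in \cite{HSW}. The obstruction in Section~\ref{sec5} is related to the fact that a negative weight per cycle calls for skew, rather than ordinary, edge-coloring models, cf.\ \cite{RS}.

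\section{The quasi-free representation and transfer operators}\label{sec2}

In Sections~\ref{sec2}--\ref{sec4}, we assume that $d=1$ and that $f:\T\to[0,1]$ is a trigonometric polynomial of degree $m\ge1$. For a word $w\in\{0,1\}^n$, we denote
$$P(w):=\PP^f\big((X_1,\dots,X_n)=w\big),\qquad D_n:=P(1^n).$$
The empty word has probability 1.

\subsection{The particle density and its transfer matrices}

By the Fej\'er--Riesz theorem, there exist polynomials $p(z)=\sum_{k=0}^mp_kz^k$ and $q(z)=\sum_{k=0}^mq_kz^k$ such that
$$f(\theta)=|p(e^{i\theta})|^2,\qquad 1-f(\theta)=|q(e^{i\theta})|^2.$$
Define operators in $\ell^2(\Z)$ by $K_1\delta_x:=\sum_kp_k\delta_{x+k}$ and $K_2\delta_x:=\sum_kq_k\delta_{x+k}$. Then $K_1^*K_1=K$ and $K_2^*K_2=\mathbf 1-K$.

Consider the antisymmetric Fock space over $\ell^2(\Z)\oplus\ell^2(\Z)$, with vacuum $\Omega$. Let $\partial^+_{x,i}$ and $\partial^-_{x,i}$ be the creation and annihilation operators at the point $x$ of the $i$th copy of $\Z$. We set
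$$D_x^-:=\sum_{k=0}^m\big(p_k\partial^+_{x+k,1}+q_k\partial^-_{x+k,2}\big),\qquad D_x^+:=(D_x^-)^*,\qquad \rho(x):=D_x^+D_x^-.$$
Since $K_1^*K_1+K_2^*K_2=\mathbf 1$, the $D_x^\pm$ satisfy the canonical anticommutation relations. Hence the $\rho(x)$ are commuting orthogonal projections. For $S=\{x_1,\dots,x_n\}$,
\begin{align*}
\big(\rho(x_1)\dotsm\rho(x_n)\Omega,\Omega\big)&=\|D^-_{x_1}\dotsm D^-_{x_n}\Omega\|^2\\
&=\det\big[(K_1\delta_{x_i},K_1\delta_{x_j})\big]=\det K_S.
\end{align*}
Thus the joint distribution of the $\rho(x)$ in the vacuum state is $\PP^f$.

\begin{proposition}\label{matrices}
There exist $\mathsf d\le4^m$, real $\mathsf d\times\mathsf d$ matrices $A_0$, $A_1$, a row vector $\bl$ and a column vector $\br$ such that
\begin{equation}\label{lAr}
P(w)=\bl A_w\br,\qquad A_w:=A_{w_1}\dotsm A_{w_n}.
\end{equation}
The vectors $\bl A_u$ span the space of rows, and the vectors $A_v\br$ span the space of columns. The matrix $A:=A_0+A_1$ satisfies
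\begin{equation}\label{nil}
A^k=\br\,\bl\quad\text{for all }k\ge m.
\end{equation}
\end{proposition}

\begin{proof}
The operators $\rho(1),\dots,\rho(n)$ involve only the points $1,\dots,n+m$. Order the modes as $(1,1),(1,2),(2,1),(2,2),\dots$ and apply the Jordan--Wigner transformation. The Fock space over these modes becomes $(\C^4)^{\otimes(n+m)}$, and its vacuum becomes $\omega^{\otimes(n+m)}$ for a unit vector $\omega\in\C^4$.

The operator $\rho(x)$ is quadratic in the creation and annihilation operators. So it acts only on the factors $x,\dots,x+m$, by a projection $\Pi_1$ that does not depend on $x$. Set $\Pi_0:=\mathbf 1-\Pi_1$ and
\begin{equation}\label{quantum}
\widetilde A_a\varphi:=(\mathbf 1\otimes\omega^*)\Pi_a(\omega\otimes\varphi),\qquad\varphi\in(\C^4)^{\otimes m},\ a\in\{0,1\}.
\end{equation}
Apply the projections at $x=n,n-1,\dots,1$ to the vacuum, in this order. The factor $x$ is untouched before step $x$, and the factor $x+m$ is untouched after it. Therefore
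$$P(w)=\big(\widetilde A_{w_1}\dotsm\widetilde A_{w_n}\omega^{\otimes m},\omega^{\otimes m}\big).$$

It follows that the real span $V$ of the functions $u\mapsto P(uv)$, with $v$ running over all words, has dimension at most $4^m$. On $V$, define
$$(A_a\varphi)(u):=\varphi(ua),\qquad \bl\varphi:=\varphi(\varnothing),\qquad \br:=P.$$
Then $(A_v\br)(u)=P(uv)$ and $\bl A_u\varphi=\varphi(u)$. This gives \eqref{lAr} and both spanning properties. For $k\ge m$, $m$-dependence gives $\bl A_uA^kA_v\br=P(u)P(v)$, which implies \eqref{nil}.
\end{proof}

\subsection{The transfer operators of a block factor}

Let $X_x=F(U_x,\dots,U_{x+k})$ be a $\{0,1\}$-valued block factor, $k\ge1$. For $a\in\{0,1\}$, define a contraction $T_a$ in $L^2(\Xi^k,\nu^{\otimes k})$ by
$$(T_a\varphi)(u_1,\dots,u_k):=\int_\Xi 1_{\{F(u_1,\dots,u_{k+1})=a\}}\,\varphi(u_2,\dots,u_{k+1})\,\nu(du_{k+1}).$$
The probability of a word $w$ is $(T_{w_1}\dotsm T_{w_n}1,1)$. This is the analog of \eqref{quantum} in which the projections are multiplication operators.

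Write $T:=T_1$. The operator $T^k$ has an integral kernel with values in $\{0,1\}$. Hence the kernel of $T^kT^nT^k$ takes values in $[0,(T^n1,1)]$, and
\begin{equation}\label{HS}
\|T^k\|_{\mathrm{HS}}\le1,\qquad \|T^{n+2k}\|\le(T^n1,1)\le\|T^n\|.
\end{equation}
Here $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm.

We will use the following theorem of Krein and Rutman \cite{KR}, see also \cite[Chapter~V, Section~4]{Schaefer}. It requires no irreducibility assumption.

\begin{theorem}[Krein, Rutman]\label{KRthm}
Let $W$ be a compact, positivity preserving operator in a complex Banach lattice, with spectral radius $r>0$. Then each point of the spectrum of $W$ of modulus $r$ is equal to $r$ times a root of unity.
\end{theorem}

\section{Symbols with zeros}\label{sec3}

We first collect three standard facts.

Let $e_x(\theta):=e^{ix\theta}$. Then $\det K_S$ is the Gram determinant of $(e_x)_{x\in S}$ in $L^2(f):=L^2(\T,f\,d\theta/2\pi)$. By Szeg\H o's theorem \cite{GS}, as $n\to\infty$,
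\begin{equation}\label{szego}
\operatorname{dist}^2\big(e_0,\operatorname{span}\{e_{-n},\dots,e_{-1}\}\big)\downarrow G:=\exp\int_\T\log f\,\frac{d\theta}{2\pi}>0.
\end{equation}
In particular, $D_n^{1/n}\to G$.

Next, suppose that the rows of two matrices are bases of a subspace of $\C^n$ and of its annihilator, respectively. Then the moduli of their complementary maximal minors are proportional, with a nonzero constant. We call this {\it duality of minors}.

Finally, an {\it exponential polynomial\/} on $\Z^n$ is a finite sum $\sum_\beta c_\beta(t)\beta^t$, where the {\it bases\/} $\beta\in(\C\setminus\{0\})^n$ are distinct and the $c_\beta$ are nonzero polynomials. The bases and the polynomials are determined by the values on any set that contains arbitrarily large cubes. For $n=1$, the generating function of the values at $t\ge0$ has poles exactly at the points $1/\beta$.

\subsection{A symbol of degree two}

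\begin{theorem}\label{example}
Let $f_0(\theta):=(3\cos\theta-1)^2/16$. Then $\PP^{f_0}$ is not a block factor. Moreover, for no fixed $k$ is it a weak limit of $\{0,1\}$-valued $(k+1)$-block factors.
\end{theorem}

\begin{proof}
Let $\alpha:=\arccos(1/3)$. Since $2\cos\alpha=2/3$ is not an algebraic integer, $\alpha/\pi$ is irrational. We may take $p(z)=\frac38(z-e^{i\alpha})(z-e^{-i\alpha})$, and $G=9/64$.

The number $D_n$ is the Gram determinant of the vectors $K_1\delta_0,\dots,K_1\delta_{n-1}$ in $\C^{\{0,\dots,n+1\}}$. Their annihilator has the basis $(e^{i\alpha x})_x$, $(e^{-i\alpha x})_x$. The minor of the first system on the columns $2,\dots,n+1$ is $(3/8)^n$. The minor of the second system on the columns $0,1$ has modulus $2\sin\alpha$. Duality of minors and the Cauchy--Binet formula give
\begin{equation}\label{Dn}
D_n=\frac{G^n}{4\sin^2\alpha}\bigg((n+2)^2-\frac{\sin^2((n+2)\alpha)}{\sin^2\alpha}\bigg).
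\end{equation}
So, for each $k\ge1$, the exponential polynomial $n\mapsto D_{kn}$ has the base $G^ke^{2ik\alpha}$.

Suppose that $\PP^{f_0}$ is a $(k+1)$-block factor, and let $W:=T^k$ and $e:=1$. By \eqref{HS}, $W$ is compact and
\begin{equation}\label{W}
(W^ne,e)=D_{kn},\qquad\|W^{n+2}\|\le D_{kn}.
\end{equation}
Hence the spectral radius of $W$ is $G^k$. The function
$$((\mathbf 1-zW)^{-1}e,e)=\sum_{n\ge0}D_{kn}z^n$$
has a pole at $G^{-k}e^{-2ik\alpha}$. So $G^ke^{2ik\alpha}$ belongs to the spectrum of $W$, which contradicts Theorem~\ref{KRthm}.

Now suppose that $\PP^{f_0}$ is the weak limit of a sequence of $(k+1)$-block factors, with operators $W_j$. Let $W$ be the ultraproduct of the $W_j$ along a free ultrafilter. It is a positivity preserving operator in the ultraproduct of the $L^2$-spaces, which is both a Hilbert space and a Banach lattice, see \cite{Heinrich}. By \eqref{HS}, each $W_j$ lies within $n^{-1/2}$ of an operator of rank less than $n$. The same is then true of $W$, so $W$ is compact. Formula \eqref{W} holds with $e$ the class of the constant functions 1, and we reach the same contradiction.
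\end{proof}

\subsection{The general case}

For a general symbol, the oscillating terms in $D_n$ are harder to control. We will instead use a long run of ones in which finitely many sites are left unobserved.

Let $\theta_1,\dots,\theta_s$ be the zeros of $f$, of orders $2\mu_1,\dots,2\mu_s$. Set $z_l:=e^{i\theta_l}$ and $M:=\sum_l\mu_l$. Let $\psi_1,\dots,\psi_M$ be the sequences
$$x\mapsto x^jz_l^x,\qquad 0\le j<\mu_l,\quad 1\le l\le s.$$
For $H=\{x_1,\dots,x_M\}\subset\Z$, let $\Delta(H):=\det[\psi_i(x_j)]$. The $\psi_i$ form a basis of solutions of a linear recurrence of order $M$. Hence $\Delta(H)\ne0$ if $H$ is an interval.

\begin{lemma}\label{holes}
Let $H,H'\subset\Z$ have $M$ elements each, and let $\Delta(H')\ne0$. Then, as the finite interval $I$ increases to $\Z$,
$$\frac{\det K_{I\setminus H}}{\det K_{I\setminus H'}}\to\frac{|\Delta(H)|^2}{|\Delta(H')|^2}.$$
\end{lemma}

\begin{proof}
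Fix a finite interval $J\supset H\cup H'$ and let $I\supset J$. Project the vectors $e_x$, $x\in J$, onto the orthogonal complement of $\{e_y\mid y\in I\setminus J\}$ in $L^2(f)$. Let $\Gamma^I$ be the Gram matrix of these projections. Then
$$\det K_{I\setminus H}=\det K_{I\setminus J}\,\det\Gamma^I_{J\setminus H}.$$
As $I\uparrow\Z$, $\Gamma^I$ converges to the Gram matrix $\Gamma$ of the projections onto $\mathscr K:=\{e_y\mid y\notin J\}^\perp$.

A function $h\in L^2(f)$ lies in $\mathscr K$ if and only if $g:=hf$ is a trigonometric polynomial with frequencies in $J$. For such a polynomial $g$, we have $g/f\in L^2(f)$ if and only if $g$ vanishes at each $\theta_l$ to order at least $\mu_l$. This means that $\sum_x\hat g(x)\psi_i(x)=0$ for all $i$.

Let $(g_j/f)_j$ be an orthonormal basis of $\mathscr K$. Then the vectors $\hat g_j$ form a basis of the annihilator of $\psi_1,\dots,\psi_M$ in $\C^J$, and $(g_j/f,e_x)_{L^2(f)}=\hat g_j(x)$. By duality of minors,
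$$\det\Gamma_{J\setminus H}=\big|\det[\hat g_j(x)]_{j,\,x\in J\setminus H}\big|^2=c\,|\Delta(H)|^2,$$
where $c>0$ does not depend on $H$.
\end{proof}

\begin{theorem}\label{zeros}
Let $f:\T\to[0,1]$ be a non-constant trigonometric polynomial such that $\PP^f$ is a block factor. Then any two zeros of $f$ differ by a rational multiple of $\pi$, and so do any two zeros of $1-f$.
\end{theorem}

\begin{proof}
It suffices to consider the zeros of $f$. Assume that some ratio $z_l/z_{l'}$ is not a root of unity. The group generated by $z_1,\dots,z_s$ is a finitely generated abelian group. So it admits a homomorphism $\chi$ into $(\R,+)$ whose kernel is its torsion subgroup. The numbers $\chi(z_l)$ are not all equal. Let $\Lambda$ be the set of those $l$ for which $\chi(z_l)$ is maximal, and set
$$M_2:=\sum_{l\in\Lambda}\mu_l,\qquad M_1:=M-M_2\ge1,\qquad\zeta_+:=\prod_{l\in\Lambda}z_l^{\mu_l}.$$
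For $k\in\Z$, let $\Delta(k)$ be the determinant $\det[\psi_i(x_j)]$ at the points
$$H_k:=(-M_1,\dots,-1,\ k,\dots,k+M_2-1).$$
Then $\Delta(0)\ne0$ and $\Delta(-1)=0$.

The Laplace expansion along the last $M_2$ columns shows that $\Delta(k)$ is an exponential polynomial. A choice of $M_2$ rows contributes a polynomial in $k$ times $\zeta^k$, where $\zeta$ is the product of the corresponding $z_l$. The rows that belong to $\Lambda$ contribute $c\zeta_+^k$ with a constant $c$. Here $c\neq 0$, since both minors involved are determinants of a full system of solutions of a recurrence at consecutive points. Every other choice has $\chi(\zeta)<\chi(\zeta_+)$.

Since $\Delta(-1)=0$, the exponential polynomial $\Delta$ has a base other than $\zeta_+$. Let $\zeta_-$ be a base with the least value of $\chi$. If two bases satisfy $\zeta/\zeta'=\zeta_+/\zeta_-$, then $\chi(\zeta)=\chi(\zeta_+)$, so that $\zeta=\zeta_+$ and $\zeta'=\zeta_-$. Hence $\beta:=\zeta_+/\zeta_-$ is a base of $|\Delta(k)|^2$. It is not a root of unity, because $\chi(\beta)>0$.

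For $n\ge M$ and $k\ge0$, set
$$\sigma_n(k):=\frac{\det K_{[-n,n+k]\setminus H_k}}{\det K_{[-n,n]\setminus H_0}}.$$
Add the sites $n+1,\dots,n+k$ to $[-n,n]\setminus H_0$ one at a time. Adding $x$ multiplies the Gram determinant by the squared distance from $e_x$ to the span of certain vectors $e_y$, $y<x$, which include all those with $M_2\le y<x$. By \eqref{szego}, this factor tends to $G$. Together with Lemma~\ref{holes}, this gives
\begin{equation}\label{limit}
\lim_{n\to\infty}\sigma_n(k)=G^k\,\frac{|\Delta(k)|^2}{|\Delta(0)|^2}.
\end{equation}

By Proposition~\ref{matrices}, the numerator of $\sigma_n(k)$ is
\begin{equation}\label{pattern}
\bl A_1^{n-M_1}A^{M_1}A_1^kA^{M_2}A_1^{n-M_2+1}\br.
\end{equation}
So all the sequences $\sigma_n$ lie in the finite-dimensional complex space $\mathscr V$ spanned by the matrix entries of $k\mapsto A_1^k$. The elements of $\mathscr V$ have rational generating functions. Those with no pole at $1/(G\beta)$ form a subspace $\mathscr V_0$, which is closed under pointwise convergence.

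Formula \eqref{pattern} also holds with the transfer operators of the block factor in place of the matrices. Hence $\sigma_n(k)=(T^k\varphi_n,\varphi_n')$ for some vectors $\varphi_n,\varphi_n'$. By \eqref{HS} and \eqref{szego}, $T$ has spectral radius $G$. By Theorem~\ref{KRthm}, applied to a compact power of $T$, the number $G\beta$ is not in the spectrum of $T$. Thus $\sigma_n\in\mathscr V_0$ for all $n$, and the limit \eqref{limit} lies in $\mathscr V_0$. This is impossible, since $G\beta$ is one of its bases.
\end{proof}

\begin{corollary}
For each $m\ge2$, there exists a trigonometric polynomial $f:\T\to[0,1]$ of degree $m$ such that $\PP^f$ is not a block factor.
\end{corollary}

\begin{proof}
Take $f(\theta)=f_0(\theta)\big((2+\cos\theta)/3\big)^{m-2}$.
\end{proof}

\section{Construction of block factors}\label{sec4}

In this section we assume that $\delta\le f\le1-\delta$ for some $\delta>0$.

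A {\it block function of range $R$} is a family $h_x=h(U_{x-R},\dots,U_x)$, $x\in\Z$, where the $U_x$ are i.i.d.\ and $h$ is bounded, measurable and real-valued. Any other finite window can be brought to this form by relabeling the $U_x$. We say that $h$ {\it represents\/} $\PP^f$ if
$$\E\prod_{x\in S}h_x=\det K_S\quad\text{for all finite }S\subset\Z.$$
If in addition $0\le h\le1$, then $\PP^f$ is a block factor. Indeed, take further independent variables $U'_x$, uniform on $[0,1]$, and let $X_x$ be the indicator of $U_x'\le h_x$.

We first find a representing block function that leaves $[0,1]$ only very rarely. We then remove the exceptional values.

\subsection{Decomposition of the transfer matrix of a long word}

\begin{lemma}\label{mixing}
There exists $c>0$ such that $P(uv)\ge cP(u)P(v)>0$ for all words $u,v$. Furthermore, for fixed $u$ and $v$,
\begin{equation}\label{forget}
\lim_{\ell\to\infty}\ \max_{w\in\{0,1\}^\ell}\bigg|\frac{P(uwv)}{P(w)}-\frac{P(uw)}{P(w)}\,\frac{P(wv)}{P(w)}\bigg|=0.
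\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be a word on an interval $I$ and let $J:=\operatorname{diag}(2w_x-1)$. By \eqref{detb},
$$P(w)=|\det M_w|,\qquad M_w:=\big(K_I-\tfrac12\big)+\tfrac12J.$$
The matrix $2K_I-1$ has norm at most $1-2\delta$, and its entries vanish for $|x-y|>m$. So the Neumann series gives
\begin{equation}\label{neumann}
\|M_w^{-1}\|\le\delta^{-1},\qquad|M_w^{-1}(x,y)|\le\delta^{-1}(1-2\delta)^{|x-y|/m}.
\end{equation}
The matrix $B:=M_{uv}-M_u\oplus M_v$ has rank at most $2m$ and norm at most 1. Hence
$$\frac{P(u)P(v)}{P(uv)}=|\det(\mathbf 1-M_{uv}^{-1}B)|\le(1+\delta^{-1})^{2m}.$$

Next, $P(uwv)/P(w)$ is the modulus of the determinant of the Schur complement of $M_w$ in $M_{uwv}$. This is a matrix of fixed size with uniformly bounded entries. Its two diagonal blocks are the Schur complements that give $P(uw)/P(w)$ and $P(wv)/P(w)$. By \eqref{neumann}, its off-diagonal blocks tend to zero uniformly in $w$.
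\end{proof}

\begin{lemma}\label{cut}
There exist $\ell\in\mathbb N$, a finite probability space $(\mathscr B,\pi)$ and, for each $b\in\mathscr B$, a word $w(b)\in\{0,1\}^\ell$, a row vector $\bl_b$ and a column vector $\br_b$, such that
\begin{gather}
\sum_{b:\,w(b)=w}\pi(b)\,\br_b\bl_b=A_w\quad\text{for all }w\in\{0,1\}^\ell,\label{c1}\\
\bl_b\br=\bl\,\br_b=1,\label{c2}\\
\bl_bA_u\br_{b'}\ge0\quad\text{for all }b,b'\in\mathscr B\text{ and all words }u.\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
Finitely many of the vectors $\bl A_u$ and $A_v\br$ form bases, and $0\le P(uwv)\le P(w)$. Hence $\|A_w\|\le CP(w)$, with $C$ independent of $w$. So the vectors
$$\bl_w:=\bl A_w/P(w),\qquad \br_w:=A_w\br/P(w)$$
are uniformly bounded. Set $E_w:=A_w/P(w)-\br_w\bl_w$. Then $\bl E_w=0$ and $E_w\br=0$. The expression inside the modulus in \eqref{forget} is $\bl A_uE_wA_v\br$. Therefore
$$\varepsilon_\ell:=\max_{w\in\{0,1\}^\ell}\|E_w\|\to0.$$

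By the singular value decomposition, $E_w=\mathsf d^{-1}\sum_{j=1}^{\mathsf d}s_{w,j}t_{w,j}$. Here the columns $s_{w,j}$ and the rows $t_{w,j}$ have norm at most $\sqrt{\mathsf d\varepsilon_\ell}$ and satisfy $\bl s_{w,j}=t_{w,j}\br=0$. Let $\mathscr B$ consist of the triples $b=(w,j,\pm)$, and set
$$w(b):=w,\quad\pi(b):=\frac{P(w)}{2\mathsf d},\quad\br_b:=\br_w\pm s_{w,j},\quad\bl_b:=\bl_w\pm t_{w,j}.$$
Then \eqref{c1} and \eqref{c2} hold. By Lemma~\ref{mixing},
$$\bl_wA_u\br_{w'}=\frac{P(wuw')}{P(w)P(w')}\ge c^2P(u).$$
Replacing $\bl_w,\br_{w'}$ by $\bl_b,\br_{b'}$ changes the left hand side by at most $C'\sqrt{\varepsilon_\ell}\,P(u)$, where $C'$ depends only on $f$. This gives \eqref{c3} for large $\ell$.
\end{proof}

By \eqref{nil}, \eqref{c2} and \eqref{c3}, the function $u\mapsto\bl_bA_u\br_{b'}$ is a probability distribution on $\{0,1\}^n$ for each $n\ge m$.

\subsection{A block function with rare exceptional values}

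Fix the objects of Lemma~\ref{cut} and set $L:=\ell+m$. The next lemma is a version of the construction in \cite{CV,HSW}.

\begin{lemma}\label{markers}
For each large integer $N$, there exists a random set $\mathscr M\subset\Z$ whose indicator is a block function of range $O((\log\log N)^L)$, such that distinct points of $\mathscr M$ are more than $L$ apart and
$$\Pr\big(\mathscr M\cap[-L,L]=\varnothing\big)\le2L/N.$$
\end{lemma}

\begin{proof}
Give the sites independent uniform colors $c_x\in\{0,\dots,N-1\}$. For $1\le k\le L$, record the first binary position at which $c_x$ and $c_{x+k}$ differ, together with the digit of $c_x$ at that position. If $c_x=c_{x+k}$, use the first position. The list of these $L$ records is a new color $c'_x$, which takes at most $(2\lceil\log_2N\rceil)^L$ values. If $c_x\ne c_{x+k}$, then the $k$th records of $c'_x$ and $c'_{x+k}$ differ.

Repeating the operation, we get colors $c''_x$ with $N''=O((\log\log N)^L)$ values. Go through these values in order. Put a site of the current color into $\mathscr M$ if no other site within distance $L$ has this color or already belongs to $\mathscr M$. The decision at $x$ depends only on the $c_y$ with $|y-x|\le(N''+2)L$. If $c_0\ne c_y$ for $0<|y|\le L$, then $\mathscr M$ meets $[-L,L]$.
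\end{proof}

\begin{proposition}\label{signed}
There exists a constant $C$, depending only on $f$, with the following property. For each large $N$, the process $\PP^f$ is represented by a block function $h$ of range $O((\log\log N)^L)$ such that
$$|h|\le C,\qquad\Pr\big(h_0\notin\{0,1\}\big)\le C/N.$$
\end{proposition}

\begin{proof}
Take $\mathscr M$ from Lemma~\ref{markers}. By ergodicity, it is a.s.\ unbounded in both directions. Independently of $\mathscr M$, attach to each site $x$ the following independent variables: $b_x\in\mathscr B$ with law $\pi$, a uniform variable on $[0,1]$, a uniform sign $\xi_x$, and a uniform column vector $y_x\in\{-1,1\}^{\mathsf d}$.

For $a\in\mathscr M$, let $(h_a,\dots,h_{a+\ell-1}):=w(b_a)$. The remaining sites form gaps. Consider the gap between consecutive points $a<a'$ of $\mathscr M$. It has $n=a'-a-\ell\ge m$ sites, which we label $1,\dots,n$. Write $b:=b_a$ and $b':=b_{a'}$. We will define $h$ on the gap so that, conditionally on $\mathscr M$ and $(b_x)$, different gaps are independent and
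\begin{equation}\label{gap}
\E\prod_{i\in S}h_i=\bl_bB_1\dotsm B_n\br_{b'},\qquad B_i:=\begin{cases}A_1,&i\in S,\\ A,&i\notin S,\end{cases}
\end{equation}
for each $S\subset\{1,\dots,n\}$.

If $a'-a\le2L+1$, we use the uniform variable at $a$ to sample the word $(h_1,\dots,h_n)$ from the distribution $u\mapsto\bl_bA_u\br_{b'}$. Then \eqref{gap} holds.

If $a'-a>2L+1$, we call the gap long. Let
$$N_k:=A^k-\br\,\bl,\qquad\eta(j,i):=\prod_{j<k<i}(1+\xi_k),$$
and, within this gap, interpret $y_0^{\mathsf T}$ as $\bl_b$. We set
\begin{align*}
h_i:={}&(1-\xi_i)\Big(\bl+\sum_{j=0}^{i-1}\eta(j,i)\,y_j^{\mathsf T}N_{i-j-1}\Big)\\
&\times A_1\Big(\br+y_i+\eta(i,n+1)N_{n-i}\br_{b'}\Big).
\end{align*}
By \eqref{nil}, $N_k=0$ for $k\ge m$. So this expression is uniformly bounded, and it involves only variables within distance $L+1$ of the site.

We check \eqref{gap} for a long gap. For $S=\varnothing$, both sides equal 1. Let $S=\{i_1<\dots<i_q\}$, $q\ge1$. Since $(1-\xi_k)(1+\xi_k)=0$, we may delete from the product each term containing a factor $\eta(j,i)$ with a point of $S$ strictly between $j$ and $i$.

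After this, each $y_j$ with $j\notin S\cup\{0\}$ occurs in at most one bracket, and so does $y_{i_q}$. These vectors average to zero. For $s<q$, the vector $y_{i_s}$ occurs only in two adjacent brackets. Since $\E\,y_{i_s}y_{i_s}^{\mathsf T}=\mathbf 1$, their product averages to
$$\br\,\bl+\eta(i_s,i_{s+1})N_{i_{s+1}-i_s-1}.$$
Now each $\xi_k$ occurs in at most one factor, so it may be replaced by 0. By \eqref{c2}, the result is
$$\bl_bA^{i_1-1}A_1A^{i_2-i_1-1}A_1\dotsm A_1A^{n-i_q}\br_{b'},$$
which proves \eqref{gap}.

Let now $S\subset\Z$ be finite, and condition on $\mathscr M$. Choose consecutive points $a_0<\dots<a_k$ of $\mathscr M$ with $S\subset[a_0,a_k]$. Multiply the identities \eqref{gap} for the $k$ gaps, and insert the factors $\bl\,\br_{b_{a_0}}=1$ and $\bl_{b_{a_k}}\br=1$ at the two ends. Averaging over $b_{a_0},\dots,b_{a_k}$ by means of \eqref{c1}, and using \eqref{lAr}, we obtain
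$$\E\Big(\prod_{x\in S}h_x\Bigm|\mathscr M\Big)=\det K_S.$$

Which of the three rules applies at $x$ is determined by $\mathscr M$ within distance $2L+1$ of $x$. Hence $h$ is a block function of the stated range. If $0$ lies in a long gap, then some $x$ with $|x|\le L+1$ has no point of $\mathscr M$ within distance $L$. This has probability at most $(2L+3)2L/N$.
\end{proof}

\subsection{Removing the exceptional values}

The next proposition concerns arbitrary block functions. It trades a large correction on a rare event for a uniformly small correction.

\begin{proposition}\label{rare}
Let $0<\varepsilon<1/2$, $C\ge1$ and $R\ge1$. Let $h$ be a block function of range $R$ such that $|h|\le C$ and
\begin{equation}\label{small}
\tau:=\Pr\big(h_0\notin[\varepsilon,1-\varepsilon]\big)\le\bigg(\frac{\varepsilon}{24C(4R+1)}\bigg)^{4R+1}.
\end{equation}
Then there exists a block function $\tilde h$ with values in $[0,1]$ such that
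$$\E\prod_{x\in S}\tilde h_x=\E\prod_{x\in S}h_x\quad\text{for all finite }S\subset\Z.$$
\end{proposition}

\begin{proof}
We may assume that $\tau>0$. Let $\mathscr E\subset\Xi^{R+1}$ be the set on which $h\notin[\varepsilon,1-\varepsilon]$. Let $h^\circ$ equal $1/2$ on $\mathscr E$ and $h$ elsewhere, and let $g:=h-h^\circ$. Write $\mathscr N(x):=[x-2R,x+2R]\cap\Z$. Call a set {\it sparse\/} if its points are more than $2R$ apart.

{\it Step 1: an expansion in powers of $\tau$.} Expand $\prod_{x\in S}(h_x^\circ+g_x)$. In each term, select the leftmost site carrying $g$, then the first such site more than $2R$ to the right of it, and so on. Grouping the terms by the selected set $Y$, we get
$$\prod_{x\in S}h_x=\sum_{Y\subset S\text{ sparse}}\ \prod_{x\in S}h_x^Y.$$
Here $h_x^Y:=g_x$ if $x\in Y$, $h_x^Y:=h_x$ if $t<x\le t+2R$ for some $t\in Y$, and $h_x^Y:=h^\circ_x$ otherwise.

The term of $Y$ vanishes unless $(U_{t-R},\dots,U_t)\in\mathscr E$ for all $t\in Y$. These blocks of variables are disjoint. Let $V_t$, $t\in\Z$, be new independent variables with the law $\nu^{\otimes(R+1)}$ conditioned on $\mathscr E$. Let $H_x(Y)$ be the value of $h_x^Y$ after the block $(U_{t-R},\dots,U_t)$ has been replaced by $V_t$ for each $t\in Y$. It depends on $Y$ only through $Y\cap\mathscr N(x)$.

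For $Y\subset\mathscr N(x)$ that is not sparse, set $H_x(Y):=0$. If $Y\subset S$ is not sparse, then $H_t(Y\cap\mathscr N(t))=0$ for some $t\in Y$. Hence
\begin{equation}\label{expansion}
\E\prod_{x\in S}h_x=\sum_{Y\subset S}\tau^{|Y|}\,\E\prod_{x\in S}H_x(Y\cap\mathscr N(x)).
\end{equation}
Note that $H_x(\varnothing)=h_x^\circ$ and $|H_x(Y)|\le2C$.

{\it Step 2: auxiliary variables.} Independently for each $t\in\Z$, and independently of $U$ and $V$, make the following choices. Choose uniformly one of the $3^{4R}$ pairs $(\Gamma_0,\Gamma_1)$ of disjoint subsets of $\mathscr N(t)$ with $t\in\Gamma_1$. Then choose signs $(\sigma_x)$ on $\Gamma:=\Gamma_0\cup\Gamma_1$, uniformly subject to $\prod_{x\in\Gamma}\sigma_x=(-1)^{|\Gamma_0|}$. For $x\in\mathscr N(t)$, set
$$\alpha_{t,x}:=1+(3^{4R}\tau)^{1/|\Gamma|}\sigma_x1_{\Gamma_0}(x),\qquad\beta_{t,x}:=(3^{4R}\tau)^{1/|\Gamma|}\sigma_x1_{\Gamma_1}(x).$$
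By \eqref{small}, $3^{4R}\tau\le1$. So both $|\alpha_{t,x}-1|$ and $|\beta_{t,x}|$ are at most $\kappa:=3\tau^{1/(4R+1)}$.

The product of the signs over a nonempty proper subset of $\Gamma$ has mean zero. So, for disjoint $S_0,S_1\subset\mathscr N(t)$ that are not both empty,
$$\E\prod_{x\in S_0}(\alpha_{t,x}-1)\prod_{x\in S_1}\beta_{t,x}=(-1)^{|S_0|}\,\tau\,1_{S_1}(t).$$
Summing over the subsets of $S_0$, we get
\begin{equation}\label{gadget}
\E\prod_{x\in S_0}\alpha_{t,x}\prod_{x\in S_1}\beta_{t,x}=\begin{cases}1,&\text{if }S_1=\varnothing,\\ \tau,&\text{if }S_0=\varnothing\text{ and }t\in S_1,\\0,&\text{otherwise.}\end{cases}
\end{equation}

{\it Step 3: the new block function.} Define
$$\tilde h_x:=\sum_{Y\subset\mathscr N(x)}H_x(Y)\prod_{t\in Y}\beta_{t,x}\prod_{t\in\mathscr N(x)\setminus Y}\alpha_{t,x}.$$
The product $\prod_{x\in S}\tilde h_x$ is a sum over families $(Y_x)_{x\in S}$. By \eqref{gadget}, a family contributes to the expectation only if, for each $t$, one of two things happens: $t$ belongs to no $Y_x$, or $t\in S$ and $t\in Y_x$ for all $x\in S\cap\mathscr N(t)$. This means that $Y_x=Y\cap\mathscr N(x)$ for a single set $Y\subset S$. The variables $\alpha,\beta$ then contribute the factor $\tau^{|Y|}$. So $\E\prod_{x\in S}\tilde h_x$ equals the right hand side of \eqref{expansion}.

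Finally, \eqref{small} gives $2\kappa(4R+1)\le1$, and
$$|\tilde h_x-h_x^\circ|\le2C\big((1+2\kappa)^{4R+1}-1\big)\le8C\kappa(4R+1)\le\varepsilon.$$
Since $h^\circ\in[\varepsilon,1-\varepsilon]$, we have $\tilde h\in[0,1]$.
\end{proof}

\begin{theorem}\label{positive}
Let $f$ be a trigonometric polynomial on $\T$ with $0<f<1$ everywhere. Then $\PP^f$ is a block factor.
\end{theorem}

\begin{proof}
A constant symbol gives an i.i.d.\ process. Otherwise, choose $\varepsilon\in(0,1/2)$ so small that $f=\varepsilon+(1-2\varepsilon)f_1$ with $0<f_1<1$. Let $h$ be the block function that Proposition~\ref{signed} provides for $f_1$.

By \eqref{detb}, the block function $\varepsilon+(1-2\varepsilon)h$ represents $\PP^f$. It is bounded uniformly in $N$, has range $R=O((\log\log N)^L)$, and leaves $[\varepsilon,1-\varepsilon]$ with probability $O(1/N)$. Since $R\log R=o(\log N)$, condition \eqref{small} holds for large $N$. Proposition~\ref{rare} now gives a representing block function with values in $[0,1]$.
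\end{proof}

\begin{corollary}\label{unbounded}
For $0<\varepsilon<1/2$, let $f_\varepsilon:=\varepsilon+(1-2\varepsilon)f_0$. This symbol has degree $2$, and $\PP^{f_\varepsilon}$ is a $k$-block factor for some $k$. The least such $k$ tends to infinity as $\varepsilon\to0$.
\end{corollary}

\begin{proof}
Since $\PP^{f_\varepsilon}\to\PP^{f_0}$ weakly, this follows from Theorems~\ref{example} and \ref{positive}.
\end{proof}

\section{The exchange sign in three and more dimensions}\label{sec5}

Let now $f:\T^d\to[0,1]$ be a trigonometric polynomial, and let
$$\Sigma:=\{v\in\Z^d\setminus\{0\}\mid\hat f(v)\ne0\}.$$
This set is finite and symmetric. In this section we assume that it spans a space of dimension at least three.

We will compute one expectation along a closed polygon in two ways. The determinant assigns a minus sign to the polygon, however many times it winds. A block factor gives the trace of a power of a matrix.

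\subsection{Closed polygons and their determinants}

\begin{lemma}\label{directions}
There exist linearly independent $v_1,v_2,v_3\in\Sigma$ with the following property. If the sequence is extended by $v_{l+3}:=-v_l$, then $pv_l+qv_{l+1}\notin\Sigma$ for all $l$ and all integers $p,q\ge0$ with $p+q\ge2$.
\end{lemma}

\begin{proof}
Let $v_1$ be a longest vector of $\Sigma$. Take a point $u\in\Sigma$ at maximal distance from $\R v_1$. Let $v_2$ be the point $u+sv_1$ of $\Sigma$ with maximal $s\in\R$. Take a point $u'\in\Sigma$ at maximal distance from $\R v_1+\R v_2$. Let $v_3$ be a point $u'+sv_1+s'v_2$ of $\Sigma$ with maximal $s'-s$.

By symmetry, it suffices to consider the vectors $pv_1+qv_2$, $pv_2+qv_3$ and $-pv_1+qv_3$. The maximality of the length and of the two distances excludes the cases $q\ge2$ and $q=0$, $p\ge2$. The case $q=1$, $p\ge1$ is excluded by the maximality of $s$ and of $s'-s$.
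\end{proof}

Fix $j\ge1$ and let the index $l$ run modulo $6j$. For $t\in\mathbb N^{6j}$, set
$$x_l:=t_lv_l+t_{l-1}v_{l-1}+t_{l-2}v_{l-2},\qquad n_l:=t_l+t_{l-3}.$$
Then $x_l-x_{l-1}=n_lv_l$. We obtain a closed polygon, whose $l$th side is the set of sites
$$S_l:=\{x_{l-1}+pv_l\mid0\le p<n_l\}.$$

We call $t$ {\it $R$-separated\/} if $t_l\ge R$ and $|t_l-t_{l'}|\ge R$ for all $l\ne l'$. Use $v_1,v_2,v_3$ as a basis of their span. On $S_l$, two of the three coordinates are constant, and equal to $\pm t_{l-1}$ and $\pm t_{l-2}$. For any two sides, there is a coordinate that is constant on both. If the sides are distinct and not adjacent, its two values involve different entries of $t$. So, for $R$-separated $t$, such sides are at distance at least a constant times $R$.

Join two sites if their difference lies in $\Sigma$. By Lemma~\ref{directions}, for large $R$ the polygon is an induced cycle of this graph.

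Let $a_l:=|\hat f(v_l)|\in(0,1]$. Let $b_l:=0$ for $l\equiv1,2,3$ and $b_l:=3$ for $l\equiv4,5,6\pmod6$. We define
$$Y_x^{(l)}:=X_x-\hat f(0)+b_l,\qquad\Phi(t):=\E\prod_{l=1}^{6j}\prod_{x\in S_l}Y_x^{(l)}.$$

\begin{lemma}\label{cycle}
For large $R$ and all $R$-separated $t$,
\begin{equation}\label{Psi}
\Phi(t)=\tr\big(B_1^{n_1}\dotsm B_{6j}^{n_{6j}}\big)-2\prod_{l=1}^{6j}a_l^{2t_l},\qquad B_l:=\begin{pmatrix}b_l&-a_l^2\\1&0\end{pmatrix}.
\end{equation}
The right hand side is an exponential polynomial in $t$, in which the base $(a_l^2)_{l=1}^{6j}$ has the coefficient $-2$.
\end{lemma}

\begin{proof}
By \eqref{detb}, $\Phi(t)$ is the determinant of a matrix with diagonal entries $b_l$, whose other nonzero entries correspond to the edges of the cycle. The permutations consisting of fixed points and transpositions give the trace in \eqref{Psi}. The two indices of $B_l$ record whether the incoming and the outgoing edge of a site is used by a transposition.

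The only other contributing permutations are the two rotations of the whole cycle. They are odd, since the length $\sum_ln_l=2\sum_lt_l$ is even. The polygon has equally many steps $v_l$ and $-v_l$, and $\hat f(-v_l)=\overline{\hat f(v_l)}$. So each rotation has the weight $\prod_la_l^{n_l}=\prod_la_l^{2t_l}$. This proves \eqref{Psi}.

The bases of the trace have the form $(\lambda_l\lambda_{l+3})_l$, where $\lambda_l$ is an eigenvalue of $B_l$. The eigenvalues of $B_1$ are $\pm ia_1$, while those of $B_4$ are real and nonzero. Hence $\lambda_1\lambda_4\ne a_1^2$.
\end{proof}

\subsection{Comparison with a block factor}

\begin{theorem}\label{three}
Let $f:\T^d\to[0,1]$ be a trigonometric polynomial whose frequencies span a space of dimension at least three. Then $\PP^f$ is not a block factor.
\end{theorem}

\begin{proof}
Suppose that $X_x=F((U_{x+y})_{y\in Q})$, where we may take $Q$ to be a large cube centered at the origin.

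{\it Step 1: a trace formula.} Let $Z_l:=Q\cap(Q-v_l)$ and $\mathscr H_l:=L^2(\Xi^{Z_l})$. By convexity of $Q$,
$$\bigcup_{p<0}(Q+pv_l)\ \cap\ \bigcup_{p\ge0}(Q+pv_l)=Z_l.$$
Choose $s\ge1$ so that, for all $l$, the cubes $Q-pv_l$ and $Q+qv_{l+1}$ are disjoint whenever $p,q\ge0$ and $\max\{p,q\}\ge s$.

For $\varphi\in\mathscr H_l$, write $\varphi[x]:=\varphi((U_{x+y})_{y\in Z_l})$. Define operators $\mathscr T_l:\mathscr H_l\to\mathscr H_l$ and $\mathscr C_l:\mathscr H_{l+1}\to\mathscr H_l$ by
\begin{align*}
(\mathscr T_l\varphi)[0]&:=\E\Big(Y_0^{(l)}\varphi[v_l]\Bigm|U_y,\ y\in Z_l\Big),\\
(\mathscr C_l\varphi)[-sv_l]&:=\E\Big(\varphi[sv_{l+1}]\prod_{p=1}^sY^{(l)}_{-pv_l}\prod_{q=0}^{s-1}Y^{(l+1)}_{qv_{l+1}}\Bigm|U_y,\ y\in Z_l-sv_l\Big).
\end{align*}
These operators depend only on $l$ modulo 6, and not on $j$. We have $\|\mathscr T_l\|\le4$. For $\mathscr C_l$, and for $\mathscr T_l^n$ with $n\ge s$, the initial and the final set of variables are disjoint. So these operators have bounded integral kernels and are Hilbert--Schmidt.

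Let $R$ be large and let $t$ be $R$-separated. Cut the polygon into corner pieces of $2s$ sites and straight pieces of $n_l-2s$ sites. Two consecutive pieces share exactly the variables $U_y$ in a translate of some $Z_l$, and other pairs of pieces share none. Integrating out the variables that are not shared, we obtain the cyclic integral of the product of the kernels. Thus
\begin{equation}\label{trace}
\Phi(t)=\tr\big(\mathscr T_1^{n_1-2s}\mathscr C_1\dotsm\mathscr T_{6j}^{n_{6j}-2s}\mathscr C_{6j}\big).
\end{equation}

{\it Step 2: reduction to finitely many eigenvalues.} The nonzero spectrum of $\mathscr T_l$ consists of isolated eigenvalues $\lambda$, whose Riesz projections $\mathscr P_l(\lambda)$ have finite rank. Let $\boldsymbol\lambda=(\lambda_l)_{l=1}^{6j}$ be a tuple of such eigenvalues. Denote by $\Phi_{\boldsymbol\lambda}(t)$ the right hand side of \eqref{trace} with $\mathscr P_l(\lambda_l)$ inserted before each $\mathscr C_l$. Since $\mathscr T_l$ is invertible on the range of $\mathscr P_l(\lambda_l)$, this expression makes sense for all $t\in\Z^{6j}$. It is a polynomial in $t$ times $\prod_l(\lambda_l\lambda_{l+3})^{t_l}$.

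Let $\gamma:=\prod_{l=1}^{6j}a_l^2$, and choose $\varepsilon>0$ so that $\gamma':=(4^{6j-1}\varepsilon)^2<\gamma$. Fix an $R$-separated $t$ and let $t^{(N)}:=t+(N,\dots,N)$, $N\ge0$, which is also $R$-separated. The part of $\mathscr T_l^n$ that corresponds to the spectrum in $|\lambda|<\varepsilon$ has norm $O(\varepsilon^n)$. Hence
\begin{equation}\label{asymp}
\Phi(t^{(N)})=\sum_{\boldsymbol\lambda:\ \min_l|\lambda_l|\ge\varepsilon}\Phi_{\boldsymbol\lambda}(t^{(N)})+O(\gamma'^N).
\end{equation}

By Lemma~\ref{cycle}, the left hand side is an exponential polynomial in $N$, and so is the finite sum on the right. Since $\gamma'<\gamma$, their terms with base $\gamma$ coincide. We evaluate these terms at $N=0$. This shows that
$$\sum_{\boldsymbol\lambda:\ \prod_l\lambda_l^2=\gamma}\Phi_{\boldsymbol\lambda}(t)$$
is equal to the sum of those terms of the exponential polynomial \eqref{Psi} whose bases $(\beta_l)$ satisfy $\prod_l\beta_l=\gamma$. Here we used that $\prod_l\lambda_l^2=\gamma$ implies $\min_l|\lambda_l|>\varepsilon$.

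This is an equality of two exponential polynomials in $t$ on the set of $R$-separated points, which contains arbitrarily large cubes. So we may compare the terms with base $(a_l^2)_l$. By Lemma~\ref{cycle},
\begin{equation}\label{final}
\sum_{\boldsymbol\lambda:\ \lambda_l\lambda_{l+3}=a_l^2\text{ for all }l}\Phi_{\boldsymbol\lambda}(t)=-2\prod_la_l^{2t_l},\qquad t\in\Z^{6j}.
\end{equation}

{\it Step 3: the contradiction.} Since $a_{l+3}=a_l$, each tuple in \eqref{final} has period 6. The possible 6-tuples $(\lambda_1,\dots,\lambda_6)$ form a finite set that does not depend on $j$. Let $\mathscr W$ be the direct sum, over this set, of the finite-dimensional operators
$$\mathscr T_1^{-2s}\mathscr P_1(\lambda_1)\mathscr C_1\dotsm\mathscr T_6^{-2s}\mathscr P_6(\lambda_6)\mathscr C_6,$$
each acting on the range of $\mathscr P_1(\lambda_1)$. At $t=0$, formula \eqref{final} reads
$$\tr\mathscr W^j=-2\quad\text{for all }j\ge1.$$
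Let $\mathbf 1_2$ be the $2\times2$ identity matrix. Then all positive powers of $\mathscr W\oplus\mathbf 1_2$ have trace zero. So this matrix is nilpotent, although it has the eigenvalue 1.
\end{proof}

\begin{corollary}
Let $d\ge3$ and $0<\varepsilon\le1/(2d)$. Then the determinantal process on $\Z^d$ with symbol
$$f(\theta)=\tfrac12+\varepsilon(\cos\theta_1+\dots+\cos\theta_d)$$
is $1$-dependent with respect to the graph distance, and is not a block factor.
\end{corollary}

\begin{remark}
The two obstructions found in this paper are of different kinds. The one in Section~\ref{sec3} comes from positivity, and by Theorem~\ref{positive} it disappears after adding any amount of independent noise. The one in Theorem~\ref{three} is algebraic. It persists when $f$ is replaced by $\varepsilon+(1-2\varepsilon)f$, for every $\varepsilon\in(0,1/2)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGKV} J. Aaronson, D. Gilat, M. Keane, V. de Valk, An algebraic construction of a class of one-dependent processes, {\it Ann. Probab.} {\bf 17} (1989), 128--143.

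\bibitem{AW} H. Araki, W. Wyss, Representations of canonical anticommutation relations, {\it Helv. Phys. Acta} {\bf 37} (1964), 136--159.

\bibitem{Berstel} J. Berstel, Sur les p\^oles et le quotient de Hadamard de s\'eries $\mathbb N$-rationnelles, {\it C. R. Acad. Sci. Paris} {\bf 272} (1971), 1079--1081.

\bibitem{BDF} A. Borodin, P. Diaconis, J. Fulman, On adding a list of numbers (and other one-dependent determinantal processes), {\it Bull. Amer. Math. Soc.} {\bf 47} (2010), 639--670.

\bibitem{Broman} E. I. Broman, One-dependent trigonometric determinantal processes are two-block-factors, {\it Ann. Probab.} {\bf 33} (2005), 601--609.

\bibitem{BGM} R. M. Burton, M. Goulet, R. Meester, On 1-dependent processes and $k$-block factors, {\it Ann. Probab.} {\bf 21} (1993), 2157--2168.

\bibitem{CV} R. Cole, U. Vishkin, Deterministic coin tossing with applications to optimal parallel list ranking, {\it Inform. and Control} {\bf 70} (1986), 32--53.

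\bibitem{FR} M. Fox, H. Rubin, Functions of processes with Markovian states, {\it Ann. Math. Statist.} {\bf 39} (1968), 938--946.

\bibitem{GS} U. Grenander, G. Szeg\H o, {\it Toeplitz Forms and Their Applications}, University of California Press, 1958.

\bibitem{Heinrich} S. Heinrich, Ultraproducts in Banach space theory, {\it J. Reine Angew. Math.} {\bf 313} (1980), 72--104.

\bibitem{HL} A. E. Holroyd, T. M. Liggett, Finitely dependent coloring, {\it Forum Math. Pi} {\bf 4} (2016), e9.

\bibitem{HSW} A. E. Holroyd, O. Schramm, D. B. Wilson, Finitary coloring, {\it Ann. Probab.} {\bf 45} (2017), 2867--2898.

\bibitem{KR} M. G. Krein, M. A. Rutman, Linear operators leaving invariant a cone in a Banach space, {\it Uspekhi Mat. Nauk} {\bf 3} (1948), no.~1, 3--95.

\bibitem{Lyons} R. Lyons, Determinantal probability: basic properties and conjectures, in {\it Proceedings of the International Congress of Mathematicians, Seoul 2014}, Vol.~IV, 137--161.

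\bibitem{LS} R. Lyons, J. E. Steif, Stationary determinantal processes: phase multiplicity, Bernoullicity, entropy, and domination, {\it Duke Math. J.} {\bf 120} (2003), 515--575.

\bibitem{Ly02} E. Lytvynov, Fermion and boson random point processes as particle distributions of infinite free Fermi and Bose gases of finite density, {\it Rev. Math. Phys.} {\bf 14} (2002), 1073--1098.

\bibitem{Ly17} E. Lytvynov, Gauge-invariant quasi-free states on the algebra of the anyon commutation relations, {\it Comm. Math. Phys.} {\bf 351} (2017), 653--687.

\bibitem{RS} G. Regts, B. Sevenster, Graph parameters from symplectic group invariants, {\it J. Combin. Theory Ser. B} {\bf 122} (2017), 844--868.

\bibitem{Schaefer} H. H. Schaefer, {\it Banach Lattices and Positive Operators}, Springer, 1974.

\bibitem{Spinka} Y. Spinka, Finitely dependent processes are finitary, {\it Ann. Probab.} {\bf 48} (2020), 2088--2117.

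\bibitem{deValk} V. de Valk, Hilbert space representations of $m$-dependent processes, {\it Ann. Probab.} {\bf 21} (1993), 1550--1570.

\end{thebibliography}

\end{document}
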